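# Perverse tilts for graded Brauer stars: a short proof of transitivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brightbill proved that perverse tilts act transitively on the orthogonal tuples in the dg-stable category of a graded Brauer star, and that every such tuple is a basis. We give a short direct proof, including the existence of the action. Each tilt is a rotation, and one pigeonhole count yields both transitivity and generation. The proof also shows that tilts along a single flag suffice.

## 1. The theorem

Let $k$ be a field, and let $n\ge2$ and $d\ge0$. Let $A$ be the path algebra of the cycle $1\to2\to\dots\to n\to1$ modulo the paths of length $n+1$. Give the arrow $n\to1$ degree $-d$ and the other arrows degree $0$. This is the Brauer star with $n$ edges and socle in degree $-d$, as in [B2, §5.1]. Its simple modules in degree $0$ are $S_1,\dots,S_n$. Its dg-stable category is
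$$\mathcal T=D^b_{dg}(A)/D^{perf}_{dg}(A).$$
The suspension $\Sigma$ is the grading shift $(1)$, and short exact sequences of graded modules give triangles. We write $\langle-\rangle$ for extension closure.

A tuple $(X_1,\dots,X_n)$ of objects, taken up to isomorphism, is **orthogonal** if
$$\dim\operatorname{Hom}(X_i,\Sigma^{-m}X_j)=\delta_{ij}\delta_{m0}\qquad(0\le m\le d).$$
It is a **basis** if, in addition, $\mathcal T=\langle\Sigma^{-m}X_i: 1\le i\le n,\ 0\le m\le d\rangle$. Let $\widehat{\mathcal E}$ be the set of orthogonal tuples and $\mathcal E$ the set of bases.

Let $\mathcal S$ be a set of objects. The **maximal extensions** $X_{\mathcal S}$ and $X^{\mathcal S}$ of Chuang and Rouquier [CR] are defined by triangles
$$Z\to X_{\mathcal S}\to X\to\Sigma Z,\qquad X\to X^{\mathcal S}\to Z'\to\Sigma X,$$
where $Z,Z'\in\langle\mathcal S\rangle$ and the induced maps
$$\operatorname{Hom}(Z,U)\to\operatorname{Hom}(\Sigma^{-1}X,U),\qquad \operatorname{Hom}(U,Z')\to\operatorname{Hom}(U,\Sigma X)$$
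are bijective for all $U\in\langle\mathcal S\rangle$. By Yoneda's lemma they are unique up to isomorphism when they exist.

For $I\subsetneq\{1,\dots,n\}$, put $\mathcal S=\{X_i:i\in I\}$. The **perverse tilts** $\mu_I$ and $\mu_I^-$ keep $X_i$ for $i\in I$. They replace every other $X_i$ by $\Sigma^{-1}(X_i)_{\mathcal S}$ and by $\Sigma(X_i)^{\mathcal S}$, respectively. Write $\mu_r=\mu_{\{1,\dots,r\}}$, so that $\mu_0=\mu_\emptyset=\Sigma^{-1}$.

**Theorem.**

**(a)** *The required maximal extensions exist, and $\mu_I,\mu_I^-$ are mutually inverse permutations of $\widehat{\mathcal E}$. Thus the group $\Xi=\mathrm{Free}(\{I\})\rtimes\mathfrak S_n$ acts on $\widehat{\mathcal E}$, with $\mathfrak S_n$ permuting the entries.*

**(b)** *The action is transitive. More precisely, every orthogonal tuple has the form*
$$\sigma\,\mu_0^{t_0}\mu_1^{t_1}\cdots\mu_{n-1}^{t_{n-1}}(S_1,\dots,S_n),\qquad \sigma\in\mathfrak S_n,\quad t_r\ge0 .$$

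**(c)** *$\widehat{\mathcal E}=\mathcal E$.*

### Previous work

Apart from the formula in (b), this is the main result of Brightbill [B2, Theorem 6.13 and Corollary 6.21]. His is the only complete proof for all $d$ that I know. It computes a tilt by a four-pass algorithm that resolves three kinds of collisions between beads. It obtains transitivity by classifying bead arrangements by plane trees and constructing each tree level by level. Part (c) then follows from a theory of minimal filtrations, which shows that tilts preserve generation.

For $d=0$, Chan, Koenig and Liu [CKL] proved that mutation connects all simple-minded systems of any representation-finite self-injective algebra. They use classification and lifting theorems for stable equivalences. General mutation theory is developed in [D, CSP, Jø], and [IJ, CSPP] relate the bases to simple-minded collections in hereditary derived categories. We use none of these results.

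Several ideas below come from earlier work, although we prove what we need.

- The polygon model, in which orthogonality means disjointness, is due to Coelho Simões [CS]; see also Jin [Ji]. A count closely related to Lemma 3 appears in [CS, §3].
- Mutation appears as rotation of the cells of a polygon in the work of Zhou and Zhu [ZZ] on 2-Calabi–Yau cluster categories. In negative dimension, [CSP] interprets mutation as the shift of a reduced category.

### What is new

The contribution is the proof, together with the formula in (b).

- Two module surjections compute every tilt and its inverse (Lemma 2). This replaces both the collision algorithm and the abstract proof that the action is well defined.
- One count (Lemma 3) gives (b) from the innermost intervals and (c) from the outermost ones. This replaces the plane trees and the filtration theory. The proof of (c) does not use tilts at all.

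Besides elementary facts about uniserial modules and triangles, we use only the following description of $\mathcal T$, which is also the starting point of [B2].

> **Fact** [B1, Theorem 3.10 and Lemma 4.6]. Let $A$ be a non-positively graded self-injective Nakayama algebra, and let $F=\Omega(1)$. The natural functor $A\text{-grstab}/F\to\mathcal T$ is an equivalence. That is, every object of $\mathcal T$ is isomorphic to a finite-dimensional graded module, and
> $$\operatorname{Hom}_{\mathcal T}(X,Y)=\bigoplus_{p\in\mathbb Z}\operatorname{Hom}_{A\text{-grstab}}(X,F^pY).$$

We do not need Serre duality or the Hom computations of [B1, §6].

## 2. Objects are chords

Put
$$h=d+2,\qquad N=nh+d=(n+1)h-2 .$$
Call an interval of integers $[a,b]$ **admissible** if it has $lh$ elements with $1\le l\le n$. Equivalently, $a<b<a+N$ and $h\mid b-a+1$.

Give $S_i(t)$ the label $(i-1)h-t\in\mathbb Z/N$. In a graded uniserial module, the factor below $S_i(t)$ is $S_{i+1}(t)$, where $S_{n+1}=S_1(d)$. So the label increases by $h$ at each step down.

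A non-projective indecomposable graded module is uniserial of length $l\le n$, and is determined by its top and its length. If its top has label $a$, we say that it has **type** $[a,a+lh-1]$. Types are taken up to translation by $N$.

The indecomposable projectives have length $n+1$. So if $M$ has type $[a,b]$ and length $l$, then $FM$ has length $n+1-l$ and top label $a+lh-1=b$. Its type is therefore $[b,a+N]$.

Likewise, $F^2$ preserves length and changes the top from $S_i(t)$ to $S_{i+1}(t+h)$. Every $F^2$-orbit of simples contains some $S_1(t)$, and $F^{2n}S_1(t)=S_1(t+N)$. These orbits are therefore infinite and are exactly the fibres of the labelling. Hence the modules $F^pM$, $p\in\mathbb Z$, run exactly once through the modules of types $[a,b]$ and $[b,a+N]$.

By the Fact, an admissible interval thus determines an object of $\mathcal T$, which we denote by the same symbol. We have $S_i=[(i-1)h,ih-1]$ and
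$$[a,b]\cong[b,a+N],\qquad \Sigma^{-1}[a,b]\cong[a+1,b+1].\tag{1}$$
Submodules of uniserial modules give triangles
$$[b+1,c]\to[a,c]\to[a,b]\to\Sigma[b+1,c]\tag{2}$$
whenever the three intervals are admissible.

Place the vertices $\mathbb Z/N$ in order on a circle, and draw $[a,b]$ as the closed segment joining $a$ and $b$. We call these segments **chords**. By (1), the object depends only on the chord. Every object of $\mathcal T$ is a direct sum of chords. Note that disjoint chords have no common endpoint.

**Lemma 1.** *Let $X$ and $Y$ be chords.*

1. *If they are disjoint, then $\operatorname{Hom}(X,\Sigma^{-m}Y)=0$ for $0\le m\le d+1$.*
2. *If they meet, then $\operatorname{Hom}(X,\Sigma^{-m}Y)$ or $\operatorname{Hom}(Y,\Sigma^{-m}X)$ is nonzero for some $0\le m\le d$.*
3. *$\dim\operatorname{Hom}(X,\Sigma^{-m}X)=\delta_{m0}$ for $0\le m\le d$.*

*Hence the orthogonal tuples are exactly those given by $n$ pairwise disjoint chords.*

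*Proof.* Let $M,M'$ be graded uniserial modules of lengths $l,l'\le n$. The graded maps $M\to M'$ have a basis consisting of one map onto $\operatorname{rad}^jM'$ for each $j$ such that $0\le j<l'\le j+l$ and $\operatorname{top}(\operatorname{rad}^jM')\cong\operatorname{top}M$. The maps that lift to the projective cover of $M'$ are spanned by those with $j+l\ge n+1$. So the basis elements that survive in the stable category are those with
$$0\le j<l'\le j+l\le n.\tag{3}$$

Let $M$ have type $X=[a,b]$, and let $0\le m<h$. For given $j$ and $l'$, exactly one $M'$ has $\operatorname{top}(\operatorname{rad}^jM')\cong\operatorname{top}M$. Its type is $[c+m,e+m]$, where
$$a-c=jh+m,\qquad b-e=(j+l-l')h+m .$$
It occurs among the $F^p\Sigma^{-m}Y$ exactly when $[c,e]$ represents the chord $Y$, and then it occurs once. Since $e-c=l'h-1$ and $c+N-e=(n+1-l')h-1$, condition (3) says that
$$c\le a\le e\le b\le c+N.\tag{4}$$
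The Fact now gives
$$\dim\operatorname{Hom}(X,\Sigma^{-m}Y)=\#\{[c,e]\text{ representing }Y:\ (4)\text{ holds and }a-c\equiv m \bmod h\}.\tag{5}$$

A representative satisfying (4) exists exactly when the chords meet. This proves part 1.

If (4) holds, it also holds with $[e,c+N]$ in place of $[a,b]$ and $[a,b]$ in place of $[c,e]$. The residues of $a-c$ and $e-a$ modulo $h$ add up to $h-1=d+1$, so one of them is at most $d$. This proves part 2.

For $Y=X$, the representatives satisfying (4) are $[a,b]$ and $[b-N,a]$. They contribute to $m=0$ and $m=d+1$ respectively. This proves part 3.

Finally, an entry of an orthogonal tuple has endomorphism ring $k$, so it is a single chord. ∎

## 3. Tilts are rotations

Let $\mathcal S$ be a set of pairwise disjoint chords. It cuts the disc into convex regions. Call a vertex **free** if it is not an endpoint of a chord of $\mathcal S$. For a free vertex $v$, let $\rho v$ be the next free vertex on the boundary of its region.

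Explicitly, working in $\mathbb Z$, step from $v$ to $v+1$. Whenever you stand at the left end of an interval $[u,u']$ representing a chord of $\mathcal S$, jump to $u'+1$. Stop at the first free vertex. Thus
$$[v+1,\rho v-1]\text{ is empty or is tiled by intervals representing chords of }\mathcal S.\tag{6}$$
In particular, $\rho v\equiv v+1\pmod h$.

A chord $X=[a,b]$ is disjoint from $\mathcal S$ exactly when $a$ and $b$ are free vertices of the same region. In that case
$$a<\rho a\le b<\rho b\le a+N,$$
so $\rho X:=[\rho a,\rho b]$ is admissible. The map $\rho$ rotates the free vertices of each region cyclically. It therefore permutes the finite set of chords disjoint from $\mathcal S$, and two such chords are disjoint exactly when their images are.

**Lemma 2.** *If the chord $X$ is disjoint from $\mathcal S$, then $X_{\mathcal S}$ and $(\rho X)^{\mathcal S}$ exist, and*
$$\Sigma^{-1}X_{\mathcal S}\cong\rho X,\qquad \Sigma(\rho X)^{\mathcal S}\cong X .$$

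*Proof.* By (1), $\Sigma\rho X\cong[\rho a-1,\rho b-1]$. Consider the composite
$$\Sigma\rho X\cong[\rho b-1,\ \rho a-1+N]\twoheadrightarrow[\rho b-1,\ a+N]\cong[a,\ \rho b-1]\twoheadrightarrow[a,b]=X .$$
The two surjections have kernels $[a+1,\rho a-1]$ and $[b+1,\rho b-1]$, where an empty interval means $0$. Both lie in $\langle\mathcal S\rangle$ by (6) and (2). The octahedral axiom gives a triangle
$$\rho X\to\Sigma^{-1}X\to Z\to\Sigma\rho X,\qquad Z\in\langle\mathcal S\rangle .$$

Both $X$ and $\rho X$ are disjoint from $\mathcal S$. By Lemma 1(1) with $m=0,1$, every $U\in\langle\mathcal S\rangle$ satisfies
$$\operatorname{Hom}(\rho X,U)=\operatorname{Hom}(\Sigma\rho X,U)=0,\qquad \operatorname{Hom}(U,X)=\operatorname{Hom}(U,\Sigma^{-1}X)=0 .$$
The first pair of equalities makes $\operatorname{Hom}(Z,U)\to\operatorname{Hom}(\Sigma^{-1}X,U)$ bijective, so $X_{\mathcal S}=\Sigma\rho X$. The second makes $\operatorname{Hom}(U,Z)\to\operatorname{Hom}(U,\Sigma\rho X)$ bijective, so $(\rho X)^{\mathcal S}=\Sigma^{-1}X$. ∎

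**Proof of (a).** By Lemma 2, $\mu_I$ and $\mu_I^-$ fix the chords indexed by $I$ and apply $\rho$ and $\rho^{-1}$, respectively, to the others. These operations preserve disjointness and are mutually inverse. The relation $\sigma\mu_I\sigma^{-1}=\mu_{\sigma(I)}$ is immediate from the definition. ∎

*Example.* Take $n=5$ and $d=1$, so $N=16$. Let $\mathcal S=\{[0,14],[1,3],[6,8],[11,13]\}$ and $X=[5,10]$. Then $\rho X=[9,20]\cong[4,9]$. This is the tilt computed by four successive bead mutations in [B2, Figure 8]. The bead $B_l(i)$ there is our $[-i,-i+lh-1]$.

## 4. Transitivity and generation

Fix a **window**, meaning a set of $N$ consecutive integers. Each chord is represented by a unique interval in the window. Disjoint chords give intervals that are disjoint or nested, with no common endpoint.

**Lemma 3.** *Represent $n$ pairwise disjoint chords in a window. Each of the $n$ intervals has exactly $h$ points that lie in no smaller interval of the family. In particular, the minimal intervals have $h$ points, and the maximal intervals cover all but $d$ points of the window.*

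*Proof.* Remove from each interval the smaller intervals inside it. What remains contains the endpoints, and its size is divisible by $h$. These $n$ remainders are disjoint, and $N=nh+d<(n+1)h$. So each has size $h$. ∎

**Proof of (b).** Use the window $[0,N-1]$. Suppose that an orthogonal tuple begins with $S_1,\dots,S_r$, where $0\le r<n$. These $r$ intervals tile $[0,rh-1]$, and no admissible interval fits strictly inside one of them. So the other intervals lie in $[rh,N-1]$. By Lemma 3, a minimal one among them has the form
$$[rh+t_r,\ (r+1)h-1+t_r],\qquad t_r\ge0 .$$

For $\mathcal S=\{S_1,\dots,S_r\}$, we have $\rho v=v+1$ whenever $rh\le v<N-1$. Hence $\mu_r^{-t_r}$ fixes $S_1,\dots,S_r$ and carries this interval to $S_{r+1}$. A permutation $\sigma_r$ of the positions $r+1,\dots,n$ then puts it in position $r+1$.

Doing this for $r=0,\dots,n-1$ carries any orthogonal tuple to $(S_1,\dots,S_n)$. Since $\sigma_r$ commutes with $\mu_0,\dots,\mu_r$, all the permutations can be performed first. Inverting gives the stated formula. ∎

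**Proof of (c).** Let $(X_i)$ be orthogonal, and put $\mathcal G=\langle\Sigma^{-m}X_i:1\le i\le n,\ 0\le m\le d\rangle$. Take any $v\in\mathbb Z$ and use the window $[v+1,v+N]$. By Lemma 3, the maximal intervals leave exactly $d$ points uncovered.

Translate each maximal interval to the right by the number of uncovered points on its right. This number lies between $0$ and $d$, so the translates belong to $\mathcal G$ by (1). They tile $[v+d+1,v+N]$. By (2) and (1), $\mathcal G$ therefore contains
$$[v+d+1,\ v+N]\cong[v,\ v+h-1].$$
As $v$ varies, these objects include all graded simple modules. So $\mathcal G$ contains every finite-dimensional graded module, and $\mathcal G=\mathcal T$. ∎

This completes the proof of the theorem.

## 5. Complement: an exceptional vertex

The star in [B2] has multiplicity one. The same argument proves the theorem for any multiplicity $q\ge1$.

Let $A$ now be the path algebra of the $n$-cycle modulo the paths of length $qn+1$, with the arrow $n\to1$ in degree $-\varepsilon\le0$. Its socle lies in degree $-d$, where $d=q\varepsilon$. Put
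$$h=d+2,\qquad P=nh+\varepsilon,\qquad N=qP=(qn)h+d,$$
and let $G$ be the group of order $q$ generated by the rotation $v\mapsto v+P$ of $\mathbb Z/N$.

In Section 2, the bound $n$ on lengths becomes $qn$, and $S_{n+1}=S_1(\varepsilon)$. Labels and types are taken modulo $P$, and $F^{2n}S_1(t)=S_1(t+P)$. Thus (1) and (2) still hold, and chords in the same $G$-orbit give the same object. The right side of (5) is replaced by its sum over the chords $gY$, $g\in G$. The proof of Lemma 1 then shows that $(X_1,\dots,X_n)$ is orthogonal exactly when the $qn$ chords $gX_i$ are pairwise disjoint.

For $G$-stable $\mathcal S$, the proof of Lemma 2 is unchanged, and $\rho$ commutes with $G$. This gives (a). Lemma 3 and the proof of (c) apply unchanged to the $qn$ chords.

For (b), let $\mathcal S$ consist of the $G$-translates of $S_1,\dots,S_r$. The other chords lie in the region whose free vertices are the translates of $[rh,P-1]$. Choose a minimal interval $[a,b]$ among them in the window $[0,N-1]$. By Lemma 3, it has exactly $h$ points outside the intervals of $\mathcal S$, so $b=\rho^{h-1}a$. Some power of $\rho^{-1}$ takes the vertex $a$ to $rh$, and hence takes $[a,b]$ to $S_{r+1}$. The induction concludes as before.
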